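\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zf}{\mathcal{Z}_*}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tB}{\tilde B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Densities for the stochastic Navier--Stokes equation]{Smooth Positive Densities for the Stochastic\\ 2D Navier--Stokes Equation\\ without Malliavin Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
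Mattingly and Pardoux proved that if the two dimensional Navier--Stokes equation on the torus is driven by white noise in four Fourier modes, then every finite dimensional projection of the solution has a smooth, everywhere positive density. We give a short, self-contained proof. Smoothness comes from an estimate on second differences and from shifting one Gaussian variable into the complex plane. Positivity comes from oscillating controls, Brouwer's theorem and a comparison of volumes. The proof uses no Malliavin calculus, It\^o calculus or rough paths.
\end{abstract}

\maketitle

\section{Introduction}

We study the vorticity $w$ of a randomly forced viscous fluid on the torus $\mathbf T^2=\R^2/2\pi\Z^2$. It solves
\begin{equation}\label{eq:ns}
 \partial_t w+B(w,w)=\nu\Delta w+\partial_t W,\qquad w(0)=w_0 .
\end{equation}
Here $\nu>0$, $B(f,g)=\mathcal Kf\cdot\nabla g$, and $\mathcal K=(-\partial_2,\partial_1)(-\Delta)^{-1}$ is the Biot--Savart operator. The initial condition is any element of $\LL$, the space of real square integrable functions with mean zero.

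For $k\in\Z^2\setminus\{0\}$ let $e_k(x)=\sin(k\cdot x)$ if $k_2>0$ or $k_2=0<k_1$, and $e_k(x)=\cos(k\cdot x)$ otherwise. We scale the inner product of $\LL$ so that this basis is orthonormal. The norm of $\LL$ is $\|\cdot\|$, and that of the mean zero Sobolev space $\HH^\alpha$ is $\|f\|_\alpha=\|(-\Delta)^{\alpha/2}f\|$. The noise is
\[
 W(t)=\sum_{k\in\Zf}W_k(t)e_k ,
\]
with $\Zf$ finite and the $W_k$ independent standard Brownian motions.

Our aim is a simple proof of the following result, which is Theorem~1.1 of Mattingly and Pardoux \cite{MP}. It will follow from Theorem~\ref{thm:general} and Proposition~\ref{p:four}.

\begin{theorem}\label{thm:main}
Suppose the forced modes are $\sin x_1$, $\cos x_1$, $\sin(x_1+x_2)$ and $\cos(x_1+x_2)$. Let $T>0$, let $S\subset\LL$ be any finite dimensional subspace, and let $\Pi$ be the orthogonal projection onto $S$. Then $\Pi w(T)$ has a density with respect to Lebesgue measure on $S$, and this density is $C^\infty$ and positive at every point.
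\end{theorem}

The algebra behind this result is due to E and Mattingly \cite{EM}, and the methods of \cite{MP} led to the ergodic theorem of \cite{HM06}. In \cite{MP}, smoothness is deduced from moment bounds for all Malliavin derivatives and for the inverse Malliavin matrix. The latter rest on a substitute for Norris's lemma for non-adapted processes. Positivity needs in addition the controllability theorem of Agrachev and Sarychev \cite{AS05,AS06}, a criterion of Ben Arous--L\'eandre type \cite{BL}, and backward uniqueness.

Both halves have since been reworked. For smoothness, Hairer and Mattingly \cite{HM11} use Wiener polynomials, and Gerasimovi\v cs and Hairer \cite{GH} use rough paths and the deterministic Norris lemma of Hairer and Pillai \cite{HP}. Glatt-Holtz, Herzog and Mattingly \cite{GHM} obtain positivity from scaling and saturation, together with a control at which the Malliavin matrix is nondegenerate. The simplest route to the full theorem that we know of combines \cite{HM11} or \cite{GH} with \cite{GHM}. The shorter argument of Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS} starts from controllability and gives neither smoothness nor everywhere positivity.

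Three changes shorten the proof. First, we estimate the characteristic function directly. We split off a tiny independent part of the noise on a short final time interval. The solution is a holomorphic function of that part, and Cauchy's theorem in one variable gives rapid decay. This replaces integration by parts on Wiener space and all moment estimates for the linearized flow and its derivatives. Second, the lower bound on the derivative with respect to the noise comes from one identity for second differences. Its probabilistic input is only that among many independent Gaussian vectors some fall in a given ball. Third, a Lipschitz map which covers a ball pushes Lebesgue measure forward to a measure bounded below on that ball. Positivity therefore needs no nondegenerate control.

Several ingredients are borrowed. Reading brackets from the roughness of the noise, off an exceptional set which does not depend on the test function, is the idea of \cite{MP}. Our Lemma~\ref{l:step} is a second difference variant of \cite[Proposition~1]{HP}. Working on a short final interval goes back to Fournier and Printems \cite{FP}, and for Navier--Stokes to Debussche and Romito \cite{DR}. Splitting a Gaussian into a large and a small independent part is Mehler's classical interpolation; see \cite{Kane} for its use with Gaussian polynomials. Analytic dependence on the force is exploited in \cite{AKSS}. The oscillating controls are those of \cite{AS05,AS06}, and Brouwer's theorem is applied as in Shirikyan \cite[Proposition~1.1]{Sh}. We have not found the contour argument or the volume argument in the literature on this problem. None of the results just cited is used below: we rely only on textbook facts, which are stated where they are needed.

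Section~\ref{sec:map} records three deterministic lemmas, whose routine proofs are in the appendix. Section~\ref{sec:hypo} gives the general theorem and checks its hypothesis for the four modes. Section~\ref{sec:smooth} proves smoothness from a lower bound which is established in Section~\ref{sec:small}. Section~\ref{sec:pos} proves positivity.

\section{The Solution Map and its Linearization}\label{sec:map}

Constants $C,c>0$ may change from line to line. They may depend on $\nu$, $T$, $w_0$, $\Zf$ and $S$, and subscripts show further dependence. For a path $u$ we write $\|u\|_\infty=\sup_t\|u(t)\|$. Set
\[
 \tB(f,g)=B(f,g)+B(g,f),\qquad \D G(t)=\int_0^te^{\nu(t-s)\Delta}G(s)\,ds .
\]
We have $B(f,g)=\operatorname{div}(g\,\mathcal Kf)$, and in two dimensions multiplication is bounded from $H^\alpha\times H^{\alpha+1}$ to $H^{\alpha-1/2}$ for $\alpha\ge0$. Hence
\begin{equation}\label{eq:B}
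 \|B(f,g)\|_{\alpha-3/2}\le C_\alpha\|f\|_\alpha\|g\|_\alpha\qquad(\alpha\ge0).
\end{equation}
The bound $\|e^{\nu t\Delta}f\|_{\alpha+\beta}\le C_\beta t^{-\beta/2}\|f\|_\alpha$, valid for $\beta\ge0$, gives
\begin{equation}\label{eq:D}
 \|\D G(t)\|\le C\int_0^t(t-s)^{-3/4}\|G(s)\|_{-3/2}\,ds .
\end{equation}

Call a finite dimensional space $E\subset\LL$ of trigonometric polynomials a \emph{control space}. An example is $E_0=\operatorname{span}\{e_k:k\in\Zf\}$. Let $\Omega(E)$ be the space of continuous paths $X:[0,T]\to E$ with $X(0)=0$. Put such a path in place of $W$ in \eqref{eq:ns}, and read the result as the equation $\dot v=\nu\Delta w-B(w,w)$ for $v=w-X$. It is classical that there is a unique solution $v\in C([0,T];\LL)\cap L^2(0,T;\HH^1)$ and that it satisfies the energy identity \cite{CF,KS}. We write $w=\Phi(X)$ and $w(t)=\Phi_t(X)$, so the solution of \eqref{eq:ns} is $\Phi(W)$. With $\Gamma(u)=u+\D B(u,u)$, Duhamel's formula reads
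\begin{equation}\label{eq:mild}
 \Gamma(\Phi(X))=e^{\nu t\Delta}w_0+X+\nu\D\Delta X .
\end{equation}

\begin{lemma}\label{l:bound}
For $X\in\Omega(E)$, the solution $w=\Phi(X)$ is continuous from $(0,T]$ to every $\HH^\alpha$, and
\[
 \|w\|_\infty+\sup_{T/2\le t\le T}\|w(t)\|_4\le C_E\exp(C_E\|X\|_\infty).
\]
\end{lemma}

\begin{lemma}\label{l:stable}
If $u,\tilde u\in C([0,T];\LL)$ have norm at most $R$, then $\|u-\tilde u\|_\infty\le C_R\|\Gamma(u)-\Gamma(\tilde u)\|_\infty$. In particular, $\Phi$ is Lipschitz from bounded subsets of $\Omega(E)$ to $C([0,T];\LL)$.
\end{lemma}

The linearization along $w=\Phi(X)$ is $A(t)f=\nu\Delta f-\tB(w(t),f)$. Let $J_{s,t}f$ be the mild solution at time $t$ of $\dot\xi=A\xi$, $\xi(s)=f$. For a unit vector $\phi\in\LL$, put
\[
 g_f(s)=\ip{\phi}{J_{s,T}f}.
\]
This is linear in $f$, and $g_f(T)=\ip\phi f$. We need it only on a short interval $I=[T-\delta,T]$, where $\delta\le\min(1,T/2)$. Let $\mathcal Y$ be the space of paths $Y=\sum_kY_ke_k\in\Omega(E_0)$ which vanish on $[0,T-\delta]$.

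\begin{lemma}\label{l:local}
There is $c_0>0$ for which the following holds, with $C$ independent of $X,\phi,\delta,R$. Let $X\in\Omega(E_0)$, and suppose that $\sup_I\|w\|_4\le R$, where $1\le R\le c_0\delta^{-1/4}$.
\begin{enumerate}
\item[(i)] On $I$ we have $|g_f|\le2\|f\|$. If $f\in\HH^2$, then $g_f\in C^1(I)$ and
\[
 g_f'(s)=-g_{A(s)f}(s),\qquad |g_f'(s)|\le CR\|f\|_2 .
\]
\item[(ii)] The function $F(Y)=\ip{\phi}{\Phi_T(X+Y)}$ extends holomorphically to the open unit ball of the complexification of $\mathcal Y$. On this ball
\[
 |F(Y)-F(0)-\ell(Y)|\le C\|Y\|_\infty^2,\qquad\text{where }\ \ell(Y)=\sum_{k\in\Zf}\int_Ig_{e_k}\,dY_k .
\]
The integrals are defined by integration by parts.
\end{enumerate}
\end{lemma}

\section{Hypoellipticity}\label{sec:hypo}

For $k\in\Zf$ let $L_kf=\tB(e_k,f)$. Starting from $E_0$, define control spaces and their union by
\[
 E_{n+1}=E_n+\sum_{k\in\Zf}L_kE_n,\qquad E_\infty=\bigcup_{n\ge0}E_n .
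\]

\begin{theorem}\label{thm:general}
Let $\Zf$ be any finite set of modes, and let $S$ be a finite dimensional subspace of the closure of $E_\infty$ in $\LL$. Then $\Pi w(T)$ has a $C^\infty$, everywhere positive density on $S$.
\end{theorem}

The two assertions follow from Theorems~\ref{thm:smooth} and~\ref{thm:pos}. Under the hypothesis, $\Pi E_\infty$ is a dense subspace of $S$, so it equals $S$. We fix once and for all an integer $n\ge1$ with
\begin{equation}\label{eq:span}
 \Pi E_n=S .
\end{equation}

\begin{proposition}\label{p:four}
For the forcing of Theorem~\ref{thm:main}, $E_\infty$ contains every $e_l$.
\end{proposition}

\begin{proof}
Write $\chi_l=e^{il\cdot x}$ and $j^\perp=(-j_2,j_1)$. Then $B(\chi_j,\chi_l)=-|j|^{-2}(j^\perp\cdot l)\chi_{j+l}$, so
\begin{equation}\label{eq:alg}
 B(e_k,e_k)=0,\qquad \tB(\chi_j,\chi_l)=(j^\perp\cdot l)\bigl(|l|^{-2}-|j|^{-2}\bigr)\chi_{j+l}.
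\end{equation}
Say that $l$ is \emph{reached} if $e_l,e_{-l}\in E_\infty$, that is, if $\chi_l\in E_\infty+iE_\infty$. By \eqref{eq:alg} we have the following rule. If $\pm j\in\Zf$, and $l$ is reached, is not parallel to $j$ and has $|l|\ne|j|$, then $l\pm j$ are reached.

Here $\Zf=\{\pm(1,0),\pm(1,1)\}$. Adding $(1,1)$ repeatedly to $(1,0)$ reaches $(m+1,m)$ for all $m\ge0$. Steps of $\pm(1,0)$ then fill each row $l_2=m\ge2$. Subtracting $(1,1)$ from the points $(a,2)$, $a\ne2$, gives the row $l_2=1$ except for $(1,1)$, which is forced. Subtracting $(1,1)$ from $(a+1,1)$ gives $(a,0)$ for $a\ge1$. The remaining points are negatives of these.
\end{proof}

\begin{remark}
The space $S_\infty$ of \cite{MP} is spanned by the forced modes and by modes obtained from the same rule. So Theorem~\ref{thm:general} also contains the general statements \cite[Theorems~3.1, 6.1 and Corollary~8.2]{MP}. The assumption $S_\infty=\LL$, made there for positivity, is not needed.
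\end{remark}

\section{Smoothness}\label{sec:smooth}

By Fourier inversion, the next theorem shows that $\Pi w(T)$ has a $C^\infty$ density.

\begin{theorem}\label{thm:smooth}
For all unit vectors $\phi\in S$ and all $\lambda\ge1$,
\[
 \bigl|\E\,e^{i\lambda\ip{\phi}{w(T)}}\bigr|\le Ce^{-c(\log\lambda)^2}.
\]
\end{theorem}

We deduce it from the following lower bound, which is proved in Section~\ref{sec:small}. For $\theta\in[\frac12,1]$, let
\[
 W^\theta(t)=\theta W(t)+(1-\theta)W\bigl(t\wedge(T-\delta)\bigr).
\]
This is $W$ with its increments on $I$ multiplied by $\theta$.

\begin{proposition}\label{p:good}
There are $\kappa>0$ and, for all small $\delta$, closed sets $\G_\delta\subset\Omega(E_0)$ with these properties.
\begin{enumerate}
\item[(a)] If $X\in\G_\delta$, then Lemma~\ref{l:local} applies, and for every unit vector $\phi\in S$
\[
 \gamma:=\Bigl(\sum_{k\in\Zf}\int_Ig_{e_k}(s)^2\,ds\Bigr)^{1/2}\ge\delta^\kappa .
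\]
\item[(b)] $\PP(W^\theta\notin\G_\delta)\le Ce^{-c(\log\delta)^2}$, uniformly in $\theta\in[\frac12,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $\lambda$ is large. Set
\[
 \delta=\lambda^{-1/(6\kappa)},\qquad \sigma=\lambda^{-2/3},\qquad \rho=\lambda^{1/6},\qquad\theta=\sqrt{1-\sigma^2}.
\]
Let $V$ be independent of $W$, zero on $[0,T-\delta]$, and a standard Brownian motion in $E_0$ on $I$. Then $W^\theta+\sigma V$ has the same law as $W$. We condition on $W^\theta=X$. By (b), it is enough to show that for every fixed $X\in\G_\delta$ the function $F$ of Lemma~\ref{l:local} satisfies
\begin{equation}\label{eq:goal}
 \bigl|\E\,e^{i\lambda F(\sigma V)}\bigr|\le Ce^{-\rho}.
\end{equation}

With $X$ fixed, the functions $g_{e_k}$ are deterministic. So $Z=\ell(V)/\gamma$ is a standard Gaussian variable. The path $H(t)=\E[ZV(t)]$ lies in $\mathcal Y$ and has derivative $\gamma^{-1}\sum_kg_{e_k}e_k$ on $I$. Hence $\ell(H)=\gamma$ and $\|H\|_\infty\le\sqrt\delta\le1$. The Gaussian process $U=V-ZH$ is uncorrelated with $Z$, hence independent of it, and $\ell(U)=0$. Outside an event of probability at most $Ce^{-c\rho^2}$, we have $|Z|\le\rho$ and $\|U\|_\infty\le\rho$.

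Fix $U$ with $\|U\|_\infty\le\rho$. For complex $z$ with $|z|\le2\rho$, the path $Y_z=\sigma(U+zH)$ has norm at most $3\sigma\rho=3\lambda^{-1/2}$. By Lemma~\ref{l:local}(ii), $F(Y_z)$ is holomorphic in $z$ and
\[
 \lambda F(Y_z)=\lambda F(0)+\lambda\sigma\gamma\,z+O(1).
\]
Here $F(0)$ is real, and $\lambda\sigma\gamma\ge\rho$ by (a). Therefore
\[
 \bigl|e^{i\lambda F(Y_z)}e^{-z^2/2}\bigr|\le Ce^{-\rho b-a^2/2}\qquad\text{for } z=a+ib,\ \ |a|\le\rho,\ \ 0\le b\le1 .
\]
By Cauchy's theorem, the integral along the bottom of this rectangle equals the integral along its other three sides. Thus
\[
 \Bigl|\int_{-\rho}^{\rho}e^{i\lambda F(Y_z)}e^{-z^2/2}\,dz\Bigr|\le C\bigl(e^{-\rho}+e^{-\rho^2/2}\bigr).
\]
Since $\sigma V=Y_Z$, averaging over $U$ proves \eqref{eq:goal}.
\end{proof}

\section{Second Differences and the Chance of Being Small}\label{sec:small}

We now prove Proposition~\ref{p:good}. For $X\in\Omega(E_0)$, $j\in\Zf$ and $[s,s+2h]\subset I$, let
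\[
 \zeta_j(s,h)=h^{-3/2}\int_s^{s+h}\bigl(X_j(r+h)-X_j(r)\bigr)\,dr .
\]
Say that $X$ is \emph{rough at scale $h$} if, for each $k\in\Zf$, every closed subinterval of $I$ of length $h^{1/2}$ contains an interval $[s,s+2h]$ with
\begin{equation}\label{eq:rough}
 |\zeta_k(s,h)-1|+\sum_{j\ne k}|\zeta_j(s,h)|\le\tfrac12 .
\end{equation}
Put $h_q=\delta^{8^q}$ for $0\le q\le n$, and $R=\delta^{-1/8}$. We define $\G_\delta$ as the closed set of paths which are rough at the scales $h_1,\dots,h_n$ and satisfy
\[
 \|X\|_\infty\le\frac{\log(1/\delta)}{10\,C_{E_0}},
\]
where $C_{E_0}$ is the constant in Lemma~\ref{l:bound}. If $\delta$ is small and $X\in\G_\delta$, then $\|X\|_\infty\le R$ and $\sup_I\|w\|_4\le R\le c_0\delta^{-1/4}$. So Lemma~\ref{l:local} applies. Write $\|g\|_I=\sup_I|g|$.

\begin{lemma}\label{l:step}
Let $X\in\G_\delta$ and $h\in\{h_1,\dots,h_n\}$. For every trigonometric polynomial $f\in\LL$,
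\[
 \max_{k\in\Zf}\|g_{L_kf}\|_I\le8h^{-3/2}\|g_f\|_I+C_fR^2h^{1/2}.
\]
\end{lemma}

\begin{proof}
For $r,t\in I$, Lemma~\ref{l:local}(i) gives
\[
 g_f'(t)-g_f'(r)=g_{\tB(w(t)-w(r),f)}(t)-\bigl[g_{A(r)f}(t)-g_{A(r)f}(r)\bigr].
\]
By \eqref{eq:B} we have $\|A(r)f\|_2\le C_fR$. So the bracket is $O(R^2|t-r|)$, by Lemma~\ref{l:local}(i) again. In the first term write $w=X+v$, and note that $\|\dot v\|_{3/2}\le CR^2$ by \eqref{eq:B}. The contribution of $v$ is then also $O(R^2|t-r|)$. Hence
\[
 g_f'(t)-g_f'(r)=\sum_{j\in\Zf}g_{L_jf}(t)\bigl(X_j(t)-X_j(r)\bigr)+O(R^2|t-r|).
\]
Take $t=r+h$ and integrate over $r\in[s,s+h]$. Since $|g_{L_jf}'|\le C_fR$ and $\|X\|_\infty\le R$, we may replace $g_{L_jf}(t)$ by $g_{L_jf}(s)$. This gives
\begin{equation}\label{eq:second}
 g_f(s+2h)-2g_f(s+h)+g_f(s)=h^{3/2}\sum_{j\in\Zf}g_{L_jf}(s)\,\zeta_j(s,h)+O(R^2h^2).
\end{equation}

Let $M=\max_j\|g_{L_jf}\|_I$, and choose $k$ and $t_*\in I$ with $|g_{L_kf}(t_*)|=M$. Since $h^{1/2}\le\delta$, roughness provides an $s$ within $h^{1/2}$ of $t_*$ for which \eqref{eq:rough} holds. For this $s$ the sum in \eqref{eq:second} has absolute value at least
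\[
 |g_{L_kf}(s)|-M/2\ge M/2-C_fRh^{1/2}.
\]
The left side of \eqref{eq:second} has absolute value at most $4\|g_f\|_I$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:good}]
(a) The finitely many vectors $L_{k_m}\cdots L_{k_1}e_{k_0}$, with $0\le m\le n$ and $k_0,\dots,k_m\in\Zf$, span $E_n$. Let $f$ be one of them, and let $1\le q\le n$. For small $\delta$, Lemma~\ref{l:step} with $h=h_q$ shows that
\[
 \|g_f\|_I\le h_q^2\quad\Longrightarrow\quad\max_k\|g_{L_kf}\|_I\le(8+CR^2)h_q^{1/2}\le h_q^{1/4}=h_{q-1}^2 .
\]
Suppose that $\|g_{e_k}\|_I\le h_n^2$ for all $k\in\Zf$. Iterating, we get $|\ip\phi f|=|g_f(T)|\le h_0^2=\delta^2$ for all these $f$. But by \eqref{eq:span}, $\max_f|\ip\phi f|$ is a norm on $S$, so it is bounded below on the unit sphere. For small $\delta$ this is a contradiction.

Hence $\|g_{e_k}\|_I>h_n^2$ for some $k$. As $|g_{e_k}'|\le CR$, we have $|g_{e_k}|\ge h_n^2/2$ on a subinterval of $I$ of length $h_n^3$. So $\gamma^2\ge h_n^7/4\ge h_n^8$, and we may take $\kappa=4\cdot8^n$.

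(b) We have $\|W^\theta\|_\infty\le\|W\|_\infty$. So the bound on the supremum fails with probability at most $Ce^{-c(\log\delta)^2}$.

Fix $h\in\{h_1,\dots,h_n\}$ and cut $I$ into cells $[s,s+2h]$, discarding any remainder. For $X=W^\theta$, the variables $\zeta_j(s,h)$ belonging to different $j$ or different cells are independent centered Gaussians of variance $\frac23\theta^2$. So, for a given $k$, the cells satisfy \eqref{eq:rough} independently, each with probability at least some $p>0$ depending only on $|\Zf|$. Every subinterval of length $h^{1/2}$ contains a run of $\lceil h^{-1/2}/4\rceil$ consecutive cells, and there are at most $1/h$ such runs. Roughness at scale $h$ therefore fails with probability at most
\[
 |\Zf|\,h^{-1}(1-p)^{h^{-1/2}/4}\le Ce^{-c/\delta}.\qedhere
\]
\end{proof}

\section{Strict Positivity of the Density}\label{sec:pos}

Fix $y\in S$. In this section constants may also depend on $y$, and $|\cdot|$ denotes Lebesgue measure on $S$. Since the density is continuous, the next theorem shows that it is positive at $y$.

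\begin{theorem}\label{thm:pos}
There is $c>0$ such that $\PP(\Pi w(T)\in\Sigma)\ge c|\Sigma|$ for every Borel set $\Sigma\subset S$ contained in the ball of radius $1$ about $y$.
\end{theorem}

Let $Q=\{z\in S:\|z\|\le2\}$. A \emph{steering family} in a control space $E$ is a $C^\infty$ map $(z,t)\mapsto X_z(t)$ from $Q\times[0,T]$ to $E$, with $X_z(0)=0$ and
\begin{equation}\label{eq:steer}
 \max_{z\in Q}\|\Pi\Phi_T(X_z)-y-z\|<1 .
\end{equation}

\begin{proposition}\label{p:steer}
There is a steering family in $E_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Take such a family and put $G_W(z)=\Pi\Phi_T(W+X_z)$. By Lemma~\ref{l:stable} there are $\beta,\Lambda>0$ with the following property. Whenever $\|W\|_\infty\le\beta$, the map $G_W$ is $\Lambda$-Lipschitz on $Q$ and $\|G_W(z)-y-z\|\le1$ for all $z\in Q$.

For such $W$ and any $y'\in\Sigma$, the continuous map $z\mapsto z-G_W(z)+y'$ sends $Q$ into itself. By Brouwer's theorem it has a fixed point, so $y'\in G_W(Q)$. Thus $\Sigma$ is the image of $G_W^{-1}(\Sigma)$ under a $\Lambda$-Lipschitz map, which gives
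\begin{equation}\label{eq:vol}
 |G_W^{-1}(\Sigma)|\ge\Lambda^{-\dim S}|\Sigma|.
\end{equation}

For each $z\in Q$, the Cameron--Martin formula states that
\[
 \PP(\Pi w(T)\in\Sigma)=\E\Bigl[\mathbf 1_\Sigma(G_W(z))\exp\Bigl(-\int_0^T\ip{\dot X_z}{dW}-\frac12\int_0^T\|\dot X_z\|^2dt\Bigr)\Bigr].
\]
After an integration by parts, the exponent is seen to be bounded on $\{\|W\|_\infty\le\beta\}$, uniformly in $z$. We restrict to this event, integrate over $z\in Q$, and use \eqref{eq:vol}:
\[
 |Q|\;\PP(\Pi w(T)\in\Sigma)\ge c\,\E\bigl[\mathbf 1_{\{\|W\|_\infty\le\beta\}}|G_W^{-1}(\Sigma)|\bigr]\ge c\,\Lambda^{-\dim S}\,\PP(\|W\|_\infty\le\beta)\,|\Sigma| .
\]
Every ball in $\Omega(E_0)$ has positive Wiener measure, so the theorem follows.
\end{proof}

It remains to construct the steering family. Both steps of the construction use one inequality.

\begin{lemma}\label{l:shift}
Let $X,P,Y\in\Omega(E)$ have norm at most $M$, with $P$ of class $C^1$. Let $A$ be the linearization along $\Phi(X)$. Then
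\[
 \|\Phi(X-P+Y)-\Phi(X)-Y\|_\infty\le C_{E,M}\bigl\|\D\bigl(\dot P+B(Y,Y)-AY\bigr)\bigr\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $w=\Phi(X)$. By the definition of $\Gamma$, by \eqref{eq:mild}, and since $P+\nu\D\Delta P=\D\dot P$,
\begin{align*}
 \Gamma(w+Y)&=\Gamma(w)+Y+\D\bigl(\tB(w,Y)+B(Y,Y)\bigr),\\
 \Gamma(\Phi(X-P+Y))&=\Gamma(w)+Y+\D\bigl(\nu\Delta Y-\dot P\bigr).
\end{align*}
Subtract, and apply Lemmas~\ref{l:bound} and~\ref{l:stable}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:steer}]
We first find a steering family in $E_n$. By \eqref{eq:span} there is an affine map $z\mapsto f_z\in E_n$ with $\Pi f_z=y+z-\Pi\Phi_T(0)$. Apply Lemma~\ref{l:shift} with $X=P=0$ and $Y=Y_z=(t/T)^mf_z$. By \eqref{eq:B} and \eqref{eq:D}, the right side is at most
\[
 C\int_0^Tr^{-3/4}(1-r/T)^m\,dr,
\]
which tends to $0$ as $m\to\infty$. So $\Pi\Phi_T(Y_z)\to y+z$ uniformly on $Q$, and $Y_z$ is a steering family for large $m$.

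The space $E_n$ is built from $E_0$ by finitely many extensions of the form $E\subset E\oplus\R L_kf$, with $E\supset E_0$, $f\in E$ and $k\in\Zf$. It therefore suffices to turn a steering family
\[
 X^0_z(t)+a_z(t)L_kf,\qquad X_z^0(t)\in E,\quad a_z(t)\in\R,
\]
into a steering family in $E$. Set $\eta_z=\epsilon^{-1}e_k-\epsilon\dot a_zf$, which takes values in $E$. Since $B(e_k,e_k)=0$,
\[
 P_z(t):=-\int_0^tB(\eta_z,\eta_z)\,ds=a_z(t)L_kf-\epsilon^2\Bigl(\int_0^t\dot a_z^2\,ds\Bigr)B(f,f).
\]
By Lemma~\ref{l:stable} we can fix $\epsilon>0$ so small that $X_z=X^0_z+P_z$ still satisfies \eqref{eq:steer}.

Now let $\psi_m(t)=\sqrt2\sin(m\pi t/T)$ and $Y_z=\psi_m\eta_z$. These paths are bounded uniformly in $m$ and $z$, and they vanish at $t=0$ and $t=T$. Write $A_z$ for the linearization along $\Phi(X_z)$. Lemma~\ref{l:shift} gives
\begin{equation}\label{eq:osc}
 \|\Phi_T(X_z^0+Y_z)-\Phi_T(X_z)\|\le C\bigl\|\D\bigl((\psi_m^2-1)B(\eta_z,\eta_z)-\psi_mA_z\eta_z\bigr)\bigr\|_\infty ,
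\end{equation}
with $C$ independent of $m$ and $z$.

The right side tends to zero by the Riemann--Lebesgue argument, as follows. By \eqref{eq:D}, the operators $G\mapsto\D(\psi_mG)$ and $G\mapsto\D((\psi_m^2-1)G)$ are uniformly bounded from $C([0,T];\HH^{-3/2})$ to $C([0,T];\LL)$. Note that $\psi_m^2-1=-\cos(2m\pi t/T)$. If $G=b(t)e_l$ with $b\in C^1$, an integration by parts shows that both images are $O(1/m)$. Such $G$ span a dense subspace, so both operators tend to zero uniformly on compact sets. Finally, $B(\eta_z,\eta_z)$ and $A_z\eta_z$ range over a compact set, because they depend continuously on $z\in Q$ by \eqref{eq:B} and Lemma~\ref{l:stable}.

Thus \eqref{eq:osc} tends to zero uniformly on $Q$. For large $m$, $X^0_z+Y_z$ is a steering family in $E$.
\end{proof}

\section{Conclusion}

Both halves of Theorem~\ref{thm:general} rest on the single spanning condition \eqref{eq:span}. The identity $B(e_k,e_k)=0$ is used only for positivity, where it lets the controls move in both directions along $L_kf$. The structure of the two dimensional equation enters the estimates only through \eqref{eq:B} and the a priori bound of Lemma~\ref{l:bound}. A crude bound is enough there, because the linearization is examined only on an interval so short that it has norm at most $2$.

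We have not tracked how the constants depend on $w_0$. Theorem~\ref{thm:main} does not require this, but ergodic applications such as \cite{HM06} do. We make no claim to reprove the estimate \cite[Theorem~6.2]{MP} in the form used there.

\appendix

\section{Estimates on the Solution Map}

\begin{proof}[Proof of Lemma~\ref{l:bound}]
Let $M=1+\|X\|_\infty$ and $v=w-X$. Constants here depend on $E$, on which all norms are equivalent. Since $\ip{B(w,v)}{v}=0$ and $\|B(w,X)\|\le CM\|w\|$, the energy identity gives
\[
 \frac{d}{dt}\|v\|^2\le2\ip{\nu\Delta X-B(w,X)}{v}\le CM\bigl(M^2+\|v\|^2\bigr).
\]
Hence $\|w\|_\infty\le Ce^{CM}$. Next let $0\le t_0<t_1\le T$, and write
\[
 v(t)=e^{\nu(t-t_0)\Delta}v(t_0)+\int_{t_0}^te^{\nu(t-r)\Delta}\bigl(\nu\Delta X-B(w,w)\bigr)\,dr .
\]
The heat semigroup gains $7/4$ derivatives at the integrable cost $C(t-r)^{-7/8}$. So \eqref{eq:B} gives, for $\alpha\ge0$,
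\[
 \sup_{[t_1,T]}\|w\|_{\alpha+1/4}\le C_{\alpha,t_0,t_1}\Bigl(M+\sup_{[t_0,T]}\|w\|_\alpha\Bigr)^2 .
\]
Sixteen applications, along times increasing from $0$ to $T/2$, give the bound in $\HH^4$. In the same way $w$ is locally bounded on $(0,T]$ in every $\HH^\alpha$. Continuity follows by interpolation with $\LL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stable}]
Let $d(t)=\|u(t)-\tilde u(t)\|$. By \eqref{eq:B} and \eqref{eq:D},
\[
 d(t)\le\|\Gamma(u)-\Gamma(\tilde u)\|_\infty+CR\int_0^t(t-s)^{-3/4}d(s)\,ds .
\]
Choose $\mu>0$ with $CR\int_0^\infty r^{-3/4}e^{-\mu r}dr\le\frac12$. Then $\sup_te^{-\mu t}d(t)\le2\|\Gamma(u)-\Gamma(\tilde u)\|_\infty$. The statement about $\Phi$ follows from \eqref{eq:mild} and Lemma~\ref{l:bound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
We work in the complexification of $C(I;\LL)$, and start the integral in $\D$ at $T-\delta$. By \eqref{eq:B} and \eqref{eq:D},
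\begin{equation}\label{eq:bil}
 \|\D B(\xi,\xi')\|_\infty\le C\delta^{1/4}\|\xi\|_\infty\|\xi'\|_\infty .
\end{equation}
If $c_0$ is small, the operator $\mathcal L\xi=\D\tB(w,\xi)$ therefore has norm at most $\frac12$. The same holds on each $[s,T]\subset I$. So the linearized equation is solved by a Neumann series. This shows that $J_{s,t}$ is strongly continuous with norm at most $2$, and that $\dot\xi=A\xi+G$, $\xi(s)=0$ has the mild solution $\int_s^tJ_{r,t}G(r)\,dr$ for $G\in C(I;\LL)$.

(i) For $f\in\HH^2$, the path $Af$ is continuous in $\LL$, with norm at most $CR\|f\|_2$. The function $\xi(t)=J_{s,t}f-f$ solves $\dot\xi=A\xi+Af$, $\xi(s)=0$. Hence
\[
 J_{s,T}f=f+\int_s^TJ_{r,T}A(r)f\,dr .
\]
Pair this with $\phi$ and differentiate in $s$.

(ii) Let $\xi_1=(1+\mathcal L)^{-1}(Y+\nu\D\Delta Y)$, so that $\|\xi_1\|_\infty\le C_1\|Y\|_\infty$. Consider the equation
\begin{equation}\label{eq:fix}
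 \xi=\xi_1-(1+\mathcal L)^{-1}\D B(\xi,\xi).
\end{equation}
Let $\|Y\|_\infty<1$, and recall that $\delta^{1/4}\le c_0$. If $c_0$ is small, \eqref{eq:bil} shows that the right side maps the ball of radius $2C_1\|Y\|_\infty$ into itself, with Lipschitz constant at most $\frac12$. The Picard iterates starting from $0$ are polynomials in $Y$ and converge uniformly. So the fixed point $\xi$ is holomorphic in $Y$, and $\|\xi-\xi_1\|_\infty\le C\|Y\|_\infty^2$.

For real $Y$, extend $\xi$ by zero to $[0,T]$. Then \eqref{eq:fix} says that $\Gamma(w+\xi)=\Gamma(\Phi(X+Y))$. By Lemma~\ref{l:stable}, $w+\xi=\Phi(X+Y)$, so $F(0)+\ip{\phi}{\xi(T)}$ is the required extension of $F$.

Finally, $\xi_1-Y$ solves the linearized equation with source $AY$ and zero initial value. By (i),
\[
 \ip{\phi}{\xi_1(T)}=\ip{\phi}{Y(T)}+\int_I\ip{\phi}{J_{r,T}A(r)Y(r)}\,dr
 =\sum_{k\in\Zf}\Bigl(g_{e_k}(T)Y_k(T)-\int_Ig_{e_k}'Y_k\,dr\Bigr),
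\]
and the right side is $\ell(Y)$.
\end{proof}

\end{document}
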